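\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\O}{{\mathcal O}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Id}{{\operatorname{Id}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title[Isospectral quotients of a flat three-torus]
{Isospectral quotients of a flat three-torus with different maximal
isotropy orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rossetti, Schueth and Weilandt
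that isospectral compact connected orbifolds can have different maximal
isotropy orders. They used two separate constructions, one giving
orbifolds isospectral on $k$-forms for all~$k$, the other giving flat
three-dimensional orbifolds isospectral on functions but not on
$1$-forms. We obtain both kinds from three groups of order four acting
on a single flat three-torus. For the first kind, the verification
consists of two conjugations by translations and a parity argument. The
resulting pair also answers their question whether flat orbifolds with
different maximal isotropy orders can be isospectral on $k$-forms for
all~$k$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\noindent
The subject of this note is the relation between the Laplace spectrum of
an orbifold and the size of its isotropy groups. We only need orbifolds
of the form $\O=\Gamma\backslash M$, where $\Gamma$ is a finite group
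acting by isometries on a closed Riemannian manifold~$M$. The isotropy
group at the image of a point $p\in M$ is the stabilizer of~$p$
in~$\Gamma$, taken modulo the kernel of the action. The largest order of
such a group is the \emph{maximal isotropy order} of~$\O$.

The $k$-forms on~$\O$ are the $\Gamma$-invariant $k$-forms on~$M$; we
take all forms to be complex valued. If $V$ is the eigenspace of the
Laplacian on $k$-forms on~$M$ for an eigenvalue~$\lambda$, then the
multiplicity of~$\lambda$ on~$\O$ is the dimension of the subspace
$V^\Gamma$ of invariant elements. Two orbifolds are \emph{isospectral on
$k$-forms} if all these multiplicities agree. The case $k=0$ is that of
functions.

The spectrum on functions carries some information about isotropy.
E.~Dryden and A.~Strohmaier \cite{DS} recovered from it the cone points
of a compact orientable hyperbolic $2$-orbifold. E.~Stanhope \cite{St}
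showed that the spectrum and a lower Ricci curvature bound leave only
finitely many possible isotropy groups. In the opposite direction,
N.~Shams, E.~Stanhope and D.~Webb \cite{SSW} found isospectral orbifolds
whose largest isotropy groups have equal orders but are not isomorphic.

J.P.~Rossetti, D.~Schueth and M.~Weilandt \cite{RSW} then proved that
even the maximal isotropy order of a connected orbifold is inaudible.
Their theorem provides pairs with different maximal isotropy orders of
two kinds:
\begin{itemize}
\item[(A)] quotients of a compact normal homogeneous space which satisfy
Sunada's condition, and so are isospectral on $k$-forms for all~$k$;
\item[(B)] flat three-dimensional orbifolds which are isospectral on
functions but not on $1$-forms.
\end{itemize}
For~(A) they let two eight-element subgroups of $SO(6)$ act on
homogeneous spaces of dimension $12$ and~$15$
\cite[Examples 2.7 and 2.8]{RSW}. For~(B) they take two unrelated
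crystallographic groups and evaluate, case by case, the exponential sums
in a multiplicity formula of R.~Miatello and J.P.~Rossetti \cite{MR};
see \cite[Example 3.3]{RSW}. These examples are studied further
in~\cite{FPS}. Flat $2$-orbifolds with different maximal isotropy orders
which are isospectral on $1$-forms, though not on functions, appear
in~\cite{GG}.

We obtain (A) and (B) from one smaller construction.

\begin{theorem}
\label{thm:main}
There are a flat three-dimensional torus~$T$ and three groups
$\Gamma_1,\Gamma_2,\Gamma_3$ of orientation preserving isometries
of~$T$, each of order four, such that the orbifolds
$\O_i:=\Gamma_i\backslash T$ have the following properties.
\begin{itemize}
\item[(i)] The maximal isotropy orders of $\O_1,\O_2,\O_3$ are $4,2,4$,
respectively.
\item[(ii)] The groups $\Gamma_1$ and $\Gamma_2$ are almost conjugate in
a finite group of isometries of~$T$, and $\O_1$ and $\O_2$ are
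isospectral on $k$-forms for all~$k$.
\item[(iii)] The orbifold $\O_3$ is isospectral to $\O_1$ and $\O_2$ on
functions, but not on $1$-forms.
\end{itemize}
\end{theorem}

A flat torus is a compact Lie group with a biinvariant metric, hence
normal homogeneous. So $(\O_1,\O_2)$ is a pair of kind~(A), and
$(\O_3,\O_2)$ is a pair of kind~(B). The first pair also answers a
question left open in \cite[Remark 3.8]{RSW}: \emph{flat} orbifolds which
are isospectral on $k$-forms for all~$k$ can have different maximal
isotropy orders. We know of no earlier answer. The groups themselves are
classical; Remark~\ref{rem:credit} gives the sources of the ingredients.

The note is arranged as follows.

Section~\ref{sec:traces} contains the standard trace argument behind
Sunada's theorem (Lemma~\ref{lem:trace}). For completeness it also
contains the general criterion of \cite{RSW} for homogeneous spaces,
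whose short proof we do not claim to improve, and a non-flat pair of
kind~(A) made from groups of order four.

Section~\ref{sec:flat} contains the torus and the three groups
(Example~\ref{ex:flat}). That example and Lemma~\ref{lem:trace} are the
entire proof of Theorem~\ref{thm:main}.

\section{Traces and almost conjugate groups}
\label{sec:traces}

\begin{definition}
Finite subgroups $\Gamma_1,\Gamma_2$ of a group~$G$ are \emph{almost
conjugate in~$G$} if some bijection $\Gamma_1\to\Gamma_2$ sends every
element to a $G$-conjugate of itself.
\end{definition}

The last assertion of the following lemma is the theorem of T.~Sunada
\cite{Su}, extended to orbifolds by P.~B\'erard \cite{Be}. The proof is
A.~Ikeda's \cite{Ik}, and it is also the one recalled in~\cite{RSW}.

\begin{lemma}
\label{lem:trace}
Let a group $G$ act by isometries on a closed Riemannian manifold~$M$,
and let $V$ be an eigenspace of the Laplacian on $k$-forms. Then
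$\chi_V(\gamma):=\tr(\gamma^*|_V)$ depends only on the conjugacy class of
$\gamma\in G$, and for every finite subgroup $\Gamma\subset G$,
\begin{equation}
\label{eq:trace}
\dim V^\Gamma=\frac1{\#\Gamma}\sum_{\gamma\in\Gamma}\chi_V(\gamma).
\end{equation}
In particular, the quotients of~$M$ by almost conjugate subgroups of~$G$
are isospectral on $k$-forms for all~$k$.
\end{lemma}

\begin{proof}
Isometries preserve the finite-dimensional space~$V$, and conjugate
elements act on it by conjugate linear maps. The average of the maps
$\gamma^*$ over~$\Gamma$ is a projection of $V$ onto~$V^\Gamma$, so its
trace is $\dim V^\Gamma$. For almost conjugate subgroups, the sums
in~\eqref{eq:trace} agree term by term.
\end{proof}

The rest of this section is not needed for Theorem~\ref{thm:main}.

\begin{proposition}[{\cite[Theorem 2.5, Corollary 2.6]{RSW}}]
\label{prop:hom}
Let $H$ be a closed subgroup of a compact Lie group~$G$, give $M:=G/H$ a
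$G$-invariant metric, and let $\Gamma_1,\Gamma_2$ be almost conjugate
finite subgroups of~$G$. Put $N:=\bigcap_{a\in G}aHa\inv$ and
$$
m_i:=\max_{a\in G}\#(\Gamma_i\cap aHa\inv),\qquad
n_i:=\#(\Gamma_i\cap N).
$$
Then the orbifolds $\Gamma_i\backslash M$ are isospectral on $k$-forms
for all~$k$, their maximal isotropy orders are $m_i/n_i$, and $n_1=n_2$.
If $H=\Gamma_1$ and $\Gamma_2$ is not conjugate to~$\Gamma_1$, these
orders are different.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:trace} gives isospectrality. The stabilizer of $aH$
in~$G$ is $aHa\inv$ and the kernel of the action is~$N$, which gives the
orders $m_i/n_i$. As $N$ is a union of conjugacy classes, $n_1=n_2$. In
the last case $m_1=\#\Gamma_1=\#\Gamma_2>m_2$, because $\Gamma_2$ lies in
no conjugate of~$\Gamma_1$.
\end{proof}

\begin{example}
\label{ex:cp3}
Let $G:=PU(4)$ act on the normal homogeneous space $\C P^3$ with its
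Fubini--Study metric. Put
$$
A:=\diag(1,1,-1,-1),\quad B:=\diag(1,-1,1,-1),\quad
C:=\begin{pmatrix}0&I_2\\ I_2&0\end{pmatrix}.
$$
Since $AB=BA$ and $AC=-CA$, the pairs $A,B$ and $A,C$ generate two Klein
four-groups in~$G$. Their nontrivial elements are represented by
$A,B,AB$ and by $A,C,iAC$. All of these are unitary involutions of trace
zero, hence conjugate, so the two groups are almost conjugate. The first
group fixes $[1:0:0:0]$. The second has no common fixed point, because
anticommuting invertible matrices have no common eigenvector. Its element
$A$ does have fixed points. The two quotients of $\C P^3$ therefore form
a pair of kind~(A), with maximal isotropy orders four and two. (For the
group theoretic phenomenon, compare M.~Larsen's study \cite{La} of
homomorphisms which are conjugate only element by element.)
\end{example}

\section{Three flat orbifolds covered by one torus}
\label{sec:flat}

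\noindent
The idea is to take the half-turns about the three coordinate axes and
to displace two of the axes, so that no two of them meet. Each
displacement is a conjugation and leaves all traces unchanged. On a
suitable torus the displaced half-turns still form a group of order four.

\begin{example}
\label{ex:flat}
Let $T:=\R^3/\Lambda$, where
$$
\Lambda:=\{(a,b,c)\in\Z^3\mid a\equiv b\equiv c \pmod 2\}.
$$
This lattice is invariant under permutations and sign changes of the
coordinates. Hence we have the following isometries of~$T$:
\begin{align*}
\alpha(x,y,z)&:=(x,-y,-z), & \beta(x,y,z)&:=(-x,y,-z),\\
\sigma(x,y,z)&:=(-y,x,z), & t(x,y,z)&:=(x,y,z+1).
\end{align*}
Because $(0,0,2)\in\Lambda$, the maps $\alpha,\beta,t$ are pairwise
commuting involutions of~$T$. Thus
$$
\Gamma_1:=\{\Id,\alpha,\beta,\alpha\beta\},\quad
\Gamma_2:=\{\Id,\alpha,t\beta,t\alpha\beta\},\quad
\Gamma_3:=\{\Id,\sigma,\sigma^2,\sigma^3\}
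$$
are groups. In each of them the four elements have distinct linear
parts, all of determinant one. Because $(1,1,-1)\in\Lambda$, we have
on~$T$
\begin{equation}
\label{eq:turns}
t\beta(x,y,z)=(-x,\,y,\,1-z),\qquad
t\alpha\beta(x,y,z)=(1-x,\,1-y,\,z).
\end{equation}

\textit{Isotropy groups:}
The origin is fixed by $\Gamma_1$, by~$\Gamma_3$, and by
$\alpha\in\Gamma_2$. Suppose that a point $(x,y,z)$ of~$T$ were fixed by
both $\alpha$ and~$t\beta$. Then $(0,2y,2z)$ and $(2x,0,2z-1)$ would lie
in~$\Lambda$. Both vectors have a zero coordinate, so $2z$ and $2z-1$
would both be even integers, which is absurd. Hence every stabilizer
in~$\Gamma_2$ is a proper subgroup, of order at most two. This proves
Theorem~\ref{thm:main}(i).

\textit{Isospectrality of $\O_1$ and $\O_2$:}
By~\eqref{eq:turns}, translation by $(0,0,\frac12)$ conjugates $\beta$
to~$t\beta$, and translation by $(\frac12,\frac12,0)$ conjugates
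$\alpha\beta$ to~$t\alpha\beta$. So $\Gamma_1$ and $\Gamma_2$ are almost
conjugate in the finite group
$(\frac12\Z^3/\Lambda)\rtimes\Gamma_1$, and Lemma~\ref{lem:trace}
gives~(ii).

\textit{Comparison of $\O_3$ with $\O_1$:}
An eigenspace $V$ of functions on~$T$ has a basis consisting of the
functions $p\mapsto e^{2\pi i\langle v,p\rangle}$, where $v$ runs through
the vectors of a given length in the dual lattice~$\Lambda^*$. Every
nontrivial $\gamma\in\Gamma_1\cup\Gamma_3$ is a linear rotation about a
coordinate axis. It permutes this basis, so $\chi_V(\gamma)$ is the
number of those~$v$ which lie on its axis. That number is the same for
all three axes, since $\Lambda^*$ is invariant under permutations of the
coordinates. By~\eqref{eq:trace}, $\O_1$ and $\O_3$ are isospectral on
functions.

The harmonic $1$-forms on~$T$ are those with constant coefficients.
Among them, $dz$ is invariant under~$\sigma$, while only the zero form is
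invariant under both $\alpha$ and~$\beta$. So $0$ is an eigenvalue on
$1$-forms for $\O_3$ but not for~$\O_1$. In view of~(ii), this
proves~(iii) and completes the proof of Theorem~\ref{thm:main}.\qed
\end{example}

\begin{remark}
\label{rem:credit}
(i) The lifts of $\Gamma_1,\Gamma_2,\Gamma_3$ to $\R^3$ are space groups
of types $I222$, $I2_12_12_1$ and $I4$; see~\cite{IT}. It is well known
in crystallography that the first two have the same kinds of symmetry
elements and the same reflection conditions, and that they differ in
whether the twofold axes intersect. The orbifold $\O_2$ is the Euclidean
orbifold with the Borromean rings as singular set, described in
\cite[Chapter~13]{Th}.

(ii) Conjugation by translations is used in \cite[Examples 3.7 and
3.9]{RSW} to produce flat Sunada pairs, but those have equal maximal
isotropy orders. The passage from $\Gamma_1$ to $\Gamma_2$ has the same
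pattern as the classical almost conjugate pair in the affine group of
$\Z/8\Z$; see \cite[Chapter~11]{Bu}.

(iii) The matching of the powers of a quarter-turn against three
half-turns in the proof of~(iii) is the mechanism of
\cite[Examples 3.3 and 3.5]{RSW} and of the earlier manifold example of
P.G.~Doyle and J.P.~Rossetti~\cite{DR}. Here it is needed only for linear
maps, which is why no exponential sums occur.
\end{remark}

\begin{remark}
Groups of order four are the smallest that can give a pair of kind~(A).
Indeed, a smaller group is cyclic, and any group almost conjugate to it
has the same order and contains a conjugate of its generator. The two
groups are then conjugate, and their quotients are isometric.
\end{remark}

\begin{remark}
As in \cite[Remark 2.11]{RSW}, products give large families. The groups
$\Gamma_1^{\,j}\times\Gamma_2^{\,m-j}$, for $0\le j\le m$, are pairwise
almost conjugate in the isometry group of~$T^m$, and their stabilizers
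are products of stabilizers. The quotients are thus $m+1$ flat orbifolds,
isospectral on $k$-forms for all~$k$, with the pairwise different maximal
isotropy orders $2^{m+j}$.
\end{remark}

\begin{thebibliography}{RSW}

\bibitem[Be]{Be} P.~B\'erard,
\emph{Transplantation et isospectralit\'e I},
Math. Ann. \textbf{292} (1992), 547--559.

\bibitem[Bu]{Bu} P.~Buser,
\emph{Geometry and Spectra of Compact Riemann Surfaces},
Birkh\"auser, Boston, 1992.

\bibitem[DR]{DR} P.G.~Doyle and J.P.~Rossetti,
\emph{Tetra and Didi, the cosmic spectral twins},
Geom. Topol. \textbf{8} (2004), 1227--1242.

\bibitem[DS]{DS} E.~Dryden and A.~Strohmaier,
\emph{Huber's theorem for hyperbolic orbisurfaces},
Canad. Math. Bull. \textbf{52} (2009), 66--71.

\bibitem[FPS]{FPS} C.~Farsi, E.~Proctor and C.~Seaton,
\emph{$\Gamma$-extensions of the spectrum of an orbifold},
arXiv:1207.5728.

\bibitem[GG+]{GG} K.~Gittins, C.~Gordon, I.~Membrillo Solis,
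J.P.~Rossetti, M.~Sandoval and E.~Stanhope,
\emph{Do the Hodge spectra distinguish orbifolds from manifolds? Part 2},
arXiv:2311.00337.

\bibitem[Ik]{Ik} A.~Ikeda,
\emph{On space forms of real Grassmann manifolds which are isospectral
but not isometric}, Kodai Math. J. \textbf{20} (1997), 1--7.

\bibitem[IT]{IT}
\emph{International Tables for Crystallography, Vol.~A: Space-Group
Symmetry}, International Union of Crystallography, 2006, space groups
23, 24 and~79.

\bibitem[La]{La} M.~Larsen,
\emph{On the conjugacy of element-conjugate homomorphisms},
Israel J. Math. \textbf{88} (1994), 253--277.

\bibitem[MR]{MR} R.J.~Miatello and J.P.~Rossetti,
\emph{Flat manifolds isospectral on $p$-forms},
J. Geom. Anal. \textbf{11} (2001), 649--667.

\bibitem[RSW]{RSW} J.P.~Rossetti, D.~Schueth and M.~Weilandt,
\emph{Isospectral orbifolds with different maximal isotropy orders},
Ann. Global Anal. Geom. \textbf{34} (2008), 351--366; arXiv:0710.2432.

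\bibitem[SSW]{SSW} N.~Shams, E.~Stanhope and D.~Webb,
\emph{One cannot hear orbifold isotropy type},
Arch. Math. \textbf{87} (2006), 375--384.

\bibitem[St]{St} E.~Stanhope,
\emph{Spectral bounds on orbifold isotropy},
Ann. Global Anal. Geom. \textbf{27} (2005), 355--375.

\bibitem[Su]{Su} T.~Sunada,
\emph{Riemannian coverings and isospectral manifolds},
Ann. of Math. \textbf{121} (1985), 169--186.

\bibitem[Th]{Th} W.P.~Thurston,
\emph{The Geometry and Topology of Three-Manifolds},
lecture notes, Princeton University, 1978--1981.

\end{thebibliography}

\end{document}
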